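\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\chr}{char}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}

\begin{document}

\title[Overgroups of anisotropic classical groups]
{On subgroups of the general linear group containing an anisotropic
classical group}
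\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subgroups of $\GL(V)$ containing the orthogonal or unitary group of an
anisotropic form of dimension at least $3$ are studied, over a field or a
finite dimensional division algebra. We prove that each of them consists of
similitudes or contains an elementary congruence subgroup, and that valuations
are the only obstruction to maximality. For forms over fields with an
orthonormal basis and dimension at least $5$ we obtain an exact sandwich
classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a nondegenerate bilinear or hermitian form on a vector space $V$. A
basic problem on linear groups is to describe the subgroups of $\GL(V)$ which
contain the classical group of $h$, and to decide whether the normalizer of that
group in $\SL(V)$ is maximal. Over finite fields these normalizers make up the
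class $\mathcal C_8$ of Aschbacher \cite{asch}; see \cite{vav} for a survey
over other fields and rings. Dye \cite{dye} treated the symplectic groups. King
\cite{king1,king2} proved maximality for the special orthogonal groups in
characteristic not $2$ and for the special unitary groups, provided that $h$ is
isotropic. Li \cite{li} described the overgroups for isotropic forms over
division rings. Bashkirov \cite{bash} studied related questions over quaternion
algebras, and Petrov \cite{pet} obtained a sandwich classification over rings
when the Witt index is large enough.

All this work starts from the unipotent elements supplied by an isotropic
vector. For anisotropic forms the problem has, as far as we know, remained open.
Brauer \cite{bra} and Noll \cite{noll} proved that $\SO_n(\mathbb R)$ is maximal
in $\SL_n(\mathbb R)$, but the same answer cannot hold in general. Indeed,
Dieudonn\'e \cite{dieu} and Artin (\cite{artin}, Ch.~V) observed that an
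anisotropic orthogonal group may consist of matrices which are integral for a
valuation. The closest earlier results concern dimension $2$: the subgroups of
$\GL_2(K)$ containing a nonsplit maximal torus were studied in terms of subrings
of $K$ and their ideals by Borevich, Koibaev and Tran Ngoc Hoi \cite{bkh} for
$K=\mathbb Q$, and by Koibaev \cite{koi} for more general fields.

Here we treat anisotropic forms of dimension $n\ge3$. Let $D$ be a division
algebra, finite dimensional over its center $L$, with an involution
$a\mapsto\bar a$, and let $K$ be the fixed subfield of $L$. We assume that
$\chr L\ne2$ or $L\ne K$. Let $h$ be an anisotropic hermitian form on a right
$D$-space $V$ of dimension $n\ge3$, and set $q(x)=h(x,x)$. Quadratic forms are
the case $D=L=K$. Let $*$ be the adjoint involution of $A=\End_D(V)$, and put
$$
U=\{g\in\GL(V)\mid g^*g=1\},\qquad \GU=\{g\in\GL(V)\mid g^*g\in L\}.
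$$
Let $G=\SU=\{g\in U\mid\det g=1\}$ if $D$ is commutative, and $G=U$ otherwise.
An \emph{intermediate subgroup} is a group $\Gamma$ with
$G\subseteq\Gamma\subseteq\GL(V)$.

Our approach is through the ring $B\subseteq A$ additively generated by $U$, and
its ring of scalars $R=B\cap L$. The familiar fact that two reflections with the
same axis differ by a transvection produces transvections in $\Gamma$. The main
point is to show that, up to a factor independent of $\Gamma$, they are governed
by a $B$-bimodule.

The plan is as follows. In Section~\ref{ring} we study $B$ and $R$ and relate
them to valuations. In Section~\ref{trans} we show that the transvections in
$\Gamma$ are controlled by those along one fixed line. In Section~\ref{level} we
compare them with the failure of $\Gamma$ to consist of similitudes, and deduce
the criterion for maximality. Section~\ref{standard} treats forms with an
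orthonormal basis. Theorems~\ref{levelthm}, \ref{maxthm} and \ref{exact}
together give:

\begin{theorem}\label{main}
With the above hypotheses, the following hold.
\begin{enumerate}
\item[(i)] The fraction field of $R$ is $L$, and $LB=A$. An intermediate
subgroup either lies in $\GU$, or contains all the transvections in $1+aB$ for
some nonzero $a\in R$.
\item[(ii)] Every intermediate subgroup lies in $\GU$ or contains $\SL(V)$ if
and only if no proper valuation ring of $L$ contains the reduced traces of all
elements of $U$. For $D=L$, this holds if and only if $\GU\cap\SL(V)$ is a
maximal subgroup of $\SL(V)$.
\item[(iii)] Suppose that $D=L$, that $h$ has an orthonormal basis, and that
$n\ge5$. For each intermediate subgroup $\Gamma$ there is a unique $R$-submodule
$\fa$ of $L$ with $\fa^2\subseteq\fa$ such that $\SU\cdot E(\fa)$ is a normal
subgroup of $\Gamma$. Here $E(\fa)$ is generated by the transvections in
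$1+M_n(\fa)$.
\end{enumerate}
\end{theorem}

Part (ii) extends the theorem of Brauer and Noll to arbitrary fields, and
supplies the case of Witt index zero in King's theorems. For instance, for
$n\ge3$ the group $\SO_n(\mathbb Q)$ is maximal in $\SL_n(\mathbb Q)$ exactly
when $n\ge5$ (Cor.~\ref{global}). We do not treat dimension $2$, involutions of
the first kind in characteristic $2$, or groups which are only assumed to
contain the commutator subgroup of $U$.

Throughout, $h(xa,yb)=\bar a\,h(x,y)\,b$. A \emph{transvection} is a map $1+x$
where $x$ has rank one and $x^2=0$, and $\SL(V)$ is the group generated by the
transvections. A \emph{bimodule} is a $B$-sub-bimodule of $A$. Products of
subsets of $A$, such as $BXB$, denote additive spans. The $E_{ij}$ are the
matrix units for an orthogonal basis. The field $L$ is infinite, since forms of
dimension $\ge3$ over finite fields are isotropic.

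\section{The ring spanned by the isometries and its relation with
valuations}\label{ring}

As $h$ is anisotropic, every subspace $W$ has an orthogonal projection $P_W$.
For a nonzero vector $w$ we write $P_w=P_{wD}$, so that
$P_w(x)=w\,q(w)^{-1}h(w,x)$.

Let $L^1=\{a\in L\mid a\bar a=1\}$. Then $L^1\subseteq U$, so $L^1\subseteq R$.
In particular $\bar a\in Ra$ for every $a\in L$. If $L\ne K$, then $L^1$ is
infinite; in that case we fix $\zeta\in L^1$ with $\zeta^n\ne1$, and put
$\eta=1-\zeta^n$. Set
$$
\pi=\begin{cases}2&\text{if }\chr L\ne2,\\ \eta&\text{if }\chr L=2,\end{cases}
\qquad s_W=1-\pi P_W,\qquad s_w=1-\pi P_w .
$$
Then $\pi\in R$ and $s_W\in U$, so $\pi P_W\in B$. We first recall a form of
Witt's theorem.

\begin{lemma}\label{witt}
Let $x,y$ be nonzero vectors in a plane $W$, with $q(x)=q(y)$. There is $u\in G$
which is the identity on $W^\perp$ and sends $x$ to $y$.
\end{lemma}

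\begin{proof}
We may assume $v=x-y\ne0$. For $\lambda=h(v,x)$ we have
$\lambda+\bar\lambda=q(v)\ne0$. Hence $u(z)=z-v\lambda^{-1}h(v,z)$ is an
isometry. It is trivial on $W^\perp$ and $ux=y$. If $D=L$, precede $u$ by the
isometry which multiplies the line $W\cap x^\perp$ by $(\det u)^{-1}\in L^1$ and
fixes its orthogonal complement.
\end{proof}

For a subspace $W$, let $A_W=P_WAP_W\cong\End_D(W)$. Let $\Lambda_W$ be the
subring of $A_W$, with identity $P_W$, generated by the $\pi P_w$ with
$0\ne w\in W$. Note that $\Lambda_V\subseteq B$. We will use Posner's theorem in
the following form (\cite{rowen}, \S1.7): if $\Lambda$ is a prime ring with a
polynomial identity and with center $Z$, then its localization at $Z\setminus\{0\}$
is a finite dimensional central simple algebra over the fraction field of $Z$.

\begin{lemma}\label{order}
Suppose $\dim W\ge2$. For each $X\in A_W$ there is a nonzero $a\in L$ with
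$aP_W\in\Lambda_W$ and $aX\in\Lambda_W$. In particular, $LB=A$, and $L$ is the
fraction field of $R$.
\end{lemma}

\begin{proof}
We claim that a ring $C$ with $\Lambda_W\subseteq C\subseteq A_W$, which is a
finite dimensional algebra over a subfield of $L$, must be $A_W$. For
$0\ne w\in W$, the algebra $C\cap A_{wD}$ is nonzero, finite dimensional, and
contained in $A_{wD}\cong D$. So it is a division ring, with identity $P_w$. Let
$(f_i)$ be an orthogonal basis of $W$, and let $y=f_it+f_j$, where $t\in D$ and
$i\ne j$. With $b=q(y)^{-1}q(f_j)\ne0$ we have
$$
E_{ii}P_yE_{jj}=tbE_{ij},\qquad E_{jj}P_yE_{jj}=bE_{jj}.
$$
Thus $tE_{ij}\in C$. These elements generate $A_W$, which proves the claim.

Taking $C=L\Lambda_W$ gives $L\Lambda_W=A_W$. Therefore $\Lambda_W$ is a prime
ring with a polynomial identity, whose center lies in $LP_W$. By Posner's
theorem the claim applies to its central localization, and this is the first
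assertion. For the rest take $W=V$.
\end{proof}

Fix an $L$-basis of $A_W$ contained in $\Lambda_W$. Every $L$-linear
endomorphism of $A_W$ has the form $X\mapsto\sum a_iXa_i'$. So Lemma~\ref{order}
gives a nonzero $\beta_W\in L$ such that
\begin{equation}\label{coord}
\beta_W\,\xi\,P_W\in\Lambda_WX\Lambda_W\quad
\text{for every $X\in A_W$ and every coordinate $\xi$ of $X$.}
\end{equation}
Write $\beta=\beta_V$. By \eqref{coord}, the coordinates of the elements of $B$
lie in $\beta^{-1}R$, and every nonzero bimodule contains a nonzero element
of~$R$.

For the rest of the paper, fix a nonzero vector $e$, and put $H=e^\perp$ and
$\Lambda=\Lambda_H$.

\begin{lemma}\label{const}
There are nonzero elements $d\in R$ and $d_0\in L$ such that:
\begin{enumerate}
\item[(a)] $d/\pi\in R$ and $d/d_0\in R$; also $d/\eta\in R$ if $D=L\ne K$ and
$n=4$;
\item[(b)] $d_0P_H\in\Lambda(\pi P_z)\Lambda$ for every nonzero $z\in H$;
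\item[(c)] $d\in BP_wB$ for every nonzero $w\in V$;
\item[(d)] $dP_HBP_H\subseteq R\Lambda$;
\item[(e)] $dX^*\in BXB$ for every $X\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\deg D$. The reduced characteristic polynomial of $\pi P_z$ in $A_H$ is
$(T-\pi)^kT^{k(n-2)}$. Its coefficient $(-\pi)^k$ is the value, on the
coordinates of $\pi P_z$, of a homogeneous polynomial $f$ over $L$ of degree $k$
which does not depend on $z$. Choose $a\ne0$ in $L$ such that the coefficients
of $af$, multiplied by $P_H$, lie in $\Lambda$. By \eqref{coord}, (b) holds with
$d_0=a\beta_H^k\pi^k$.

The same argument with $V$ in place of $H$ gives a nonzero scalar with
property~(c). Let $(\varepsilon_i)$ be the chosen basis of $A$. Since
$\beta B\subseteq\sum R\varepsilon_i$, Lemma~\ref{order} applied to the
$P_H\varepsilon_iP_H$ gives a nonzero scalar with property~(d). If
$X=\sum\xi_i\varepsilon_i$, then
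$\beta X^*=\sum\beta\bar\xi_i\varepsilon_i^*\in BXB$, by \eqref{coord} and
because $\bar\xi_i\in R\xi_i$ and $\varepsilon_i^*\in B$. So $\beta$ has
property~(e). These properties survive multiplication by $R$. As $L$ is the
fraction field of $R$, we can take for $d$ a common multiple which also
satisfies~(a).
\end{proof}

Following the terminology of \cite{artin}, we call a valuation of $L$
\emph{elliptic} if it is nontrivial and its valuation ring contains $\Trd(U)$.

\begin{proposition}\label{val}
Every proper valuation ring of $L$ containing $R$ lies in the ring of an
elliptic valuation. Moreover, $R\ne L$ if and only if there is an elliptic
valuation. If $D=L$, this happens if and only if $K$ has a nontrivial valuation
$\nu$ with
\begin{equation}\label{ultra}
\nu(q(x+y))\ge\min\{\nu(q(x)),\nu(q(y))\}\quad\text{for all }x,y\in V,
\end{equation}
and every elliptic valuation satisfies \eqref{ultra}.
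\end{proposition}

\begin{proof}
Let $\cO\supseteq R$ be a proper valuation ring, and extend its valuation $\nu$
to an algebraic closure of $L$. The coordinates of the elements of $B$ lie in
$\beta^{-1}R$. Hence there is a nonzero $f\in R$ such that their reduced
characteristic polynomials have coefficients in $f^{-1}R$. So every eigenvalue
$\lambda$ of an element $u\in U$ has $\nu(\lambda)\ge-\nu(f)$. Applying this to
the powers of $u$, we find that $\Trd(u)$ lies in
$$
\cO'=\{t\in L\mid k\,\nu(t)\ge-\nu(f)\text{ for all }k\ge1\}.
$$
This is a ring containing $\cO$. It is proper, since it equals $\cO$ if
$\nu(f)=0$, and omits $f^{-1}$ otherwise. This proves the first assertion.

If $R\ne L$, then $R$ is not a field, so such a ring $\cO$ exists. Conversely,
an elliptic valuation is nonnegative on $\Trd(B)$, so $B\ne A$ and $R\ne L$.

Now let $D=L$. Suppose a nontrivial $\nu$ satisfies \eqref{ultra}. An element
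$a\in R\cap K$ is a sum of isometries, so $\nu(q(xa))\ge\nu(q(x))$ for all $x$.
Thus $\nu(a)\ge0$, and $R\ne L$. Conversely, let $\nu$ be elliptic. It is
nontrivial on $K$. For nonzero $x,y$ put $\tau=h(x,y)+h(y,x)$ and
$x'=y\tau/q(y)-x$. Then $q(x')=q(x)$. Take $u$ as in Lemma~\ref{witt}, with
$ux=x'$. In an orthogonal basis of the plane beginning with $x$, the diagonal
entries of $u$ are $\alpha=h(x,x')/q(x)$ and $\bar\alpha$, because $\det u=1$
and $u^{-1}=u^*$. Hence
$$
\Trd(u)=n-2+\alpha+\bar\alpha=n-4+\frac{\tau^2}{q(x)q(y)} .
$$
So $2\nu(\tau)\ge\nu(q(x))+\nu(q(y))$. Since $q(x+y)=q(x)+\tau+q(y)$, we
get~\eqref{ultra}.
\end{proof}

\begin{example}\label{orthon}
Suppose that $D=L$ and that $h$ has an orthonormal basis $e=e_1,\dots,e_n$. Then
$\chr L\ne2$. Sign changes and transpositions are reflections, so $2E_{ij}\in B$
for all $i,j$, and $2E_{ij}\in\Lambda$ for $i,j\ge2$. For $X\in B$ we get
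$4X_{ij}=\sum_k(2E_{ki})X(2E_{jk})\in R$. If $n\ge5$, the reflection along
$(1,1,1,2,3,0,\dots,0)$ has an entry $-1/8$, so $1/2\in R$.

Whenever $1/2\in R$, it follows that $B=M_n(R)$. Since
$\sum_{i,j}E_{ij}XE_{ji}$ is the trace of $X$, Lemma~\ref{const} then holds with
$d_0=8$ and $d=1$, provided that $n\ne4$ or $L=K$.

When $1/2\in R$, the ring $R$ is also a Pr\"ufer domain, by an argument going
back to Dress \cite{dress}. For $y=e_1+e_2t$ with $t\ne0$, the entries $p_{ij}$
of $P_y$ lie in $R$, and
$$
p_{11}+p_{22}=1,\qquad t=p_{21}/p_{11},\qquad t^{-1}=p_{12}/p_{22}.
$$
So each localization of $R$ at a maximal ideal contains $t$ or $t^{-1}$. As
$R=\Trd(B)$, it is the intersection of the rings of the elliptic valuations.
\end{example}

\section{Transvections in an intermediate subgroup---reduction to one
line}\label{trans}

In this section and the next, $\Gamma$ is an intermediate subgroup. Put
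\begin{gather*}
\cN=\{x\in A\mid \operatorname{rank}x\le1,\ x^2=0,\ 1+x\in\Gamma\},\\
\cN_e=\{x\in\cN\mid\im x\subseteq eD\},\qquad \fA=B\,\cN_eB .
\end{gather*}
For a bimodule $\mathfrak M$, we write $X\prec\mathfrak M$ to mean that
$d^mX\in\mathfrak M$, where $m$ is an \emph{absolute} constant. Thus $m$ may
change from one assertion to the next, but it never depends on $\Gamma$, or on
the vectors and operators involved. For example, $\pi^{-1}\prec B$ and
$P_W\prec B$ for all $W$. If $X\prec\fA$ and $Y,Z\prec B$, then $YXZ\prec\fA$,
and $X^*\prec\fA$ by Lemma~\ref{const}(e). Our aim is the following result.

\begin{theorem}\label{transthm}
\begin{enumerate}
\item[(i)] $x\prec\fA$ for every $x\in\cN$.
\item[(ii)] There is an absolute constant $m$ such that $\Gamma$ contains every
transvection in $1+d^m\fA$.
\end{enumerate}
\end{theorem}

We need three lemmas.

\begin{lemma}\label{moves}
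Let $x,y\in\cN$ and $0\ne w\in V$.
\begin{enumerate}
\item[(i)] If the images of $x$ and $y$ lie in a common line, or if $x$ and $y$
vanish on a common hyperplane, then $x\pm y\in\cN$.
\item[(ii)] If $w\perp\im x$, then $x(\pi P_w)\in\cN$.
\item[(iii)] If $xw=0$, then $(\pi P_w)x\in\cN$.
\end{enumerate}
In particular, $\cN_e$ is a right $\Lambda$-submodule of $P_eAP_H$.
\end{lemma}

\begin{proof}
In (i) we have $xy=yx=0$, so $(1+x)(1+y)^{\pm1}=1+x\pm y$.

For the rest we may assume $x\ne0$. Let $v$ span $\im x$ in case (ii), and
$(\ker x)^\perp$ in case (iii). Then $v\perp w$, and $x=P_vx(1-P_v)$,
respectively $x=(1-P_v)xP_v$. Let $u=s_vs_w$ if $\chr L\ne2$, and
$u=\zeta^{-1}s_w$ if $\chr L=2$. Then $u\in G$. In case (ii),
$u^{-1}xu=\pm xs_w$, and in case (iii), $uxu^{-1}=\pm s_wx$. By (i), $x-xs_w$,
respectively $x-s_wx$, lies in $\cN$.
\end{proof}

The next lemma is the key step. It allows us to multiply by the whole of $B$,
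although most isometries do not preserve the line $eD$.

\begin{lemma}\label{key}
$d^3P_e\,\fA\,P_H\subseteq\cN_e$.
\end{lemma}

\begin{proof}
Let $g\in U$ and $x\in\cN_e$. Choose a plane $W$ containing $e$ and $ge$. By
Lemma~\ref{witt} there is $u\in G$, trivial on $W^\perp$, with $ue=ge$. Since
$n\ge3$, there is a nonzero $z\in W^\perp\subseteq H$.

For $\lambda\in\Lambda$ put $y=x\lambda(\pi P_z)\in\cN_e$. As $P_zu^{-1}=P_z$,
we have
$$
gy=uy=uyu^{-1}\in\cN .
$$
This map kills $e$, so $\pi P_egy\in\cN_e$ by Lemma~\ref{moves}(iii). Hence
$$
\pi P_e\,g\,x\,\lambda(\pi P_z)\lambda'\in\cN_e
\quad\text{for all }\lambda,\lambda'\in\Lambda .
$$
Summing, and using Lemma~\ref{const}(b), we get $\pi d_0P_egx\in\cN_e$. The
factor $\pi d_0$ does not depend on $g$. Since $U$ generates $B$ additively,
$$
\pi d_0\,P_eB\,\cN_e\subseteq\cN_e .
$$
Now $\cN_e=\cN_eP_H$, so Lemma~\ref{const}(d) gives
$$
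dP_e\,\fA\,P_H\subseteq P_eB\,\cN_e\,R\Lambda\subseteq P_eB\,\cN_e .
$$
As $d^2\in\pi d_0R$, the lemma follows.
\end{proof}

\begin{lemma}\label{factor}
Let $W$ be a subspace, $0\ne w\in W$ and $b\in B$. Then $P_WbP_w$ is a sum of
two terms $P_zP_wr$, and $P_wbP_W$ is a sum of two terms $rP_wP_z$, where in
each term $0\ne z\in W$, $r\in P_wAP_w$ and $r\prec B$.
\end{lemma}

\begin{proof}
Let $T=P_w+(P_W-P_w)bP_w$ and $z=Tw\in W$. Then $h(z,w)=q(w)$, so $z\ne0$. We
have
$$
P_zw=z\,q(z)^{-1}q(w),\qquad T^*Tw=w\,q(w)^{-1}q(z).
$$
Hence $T=P_zP_w\,T^*T$, and
$$
P_WbP_w=P_zP_w\,(T^*T)+P_wP_w\,\big(P_w(b-1)P_w\big).
$$
For the second assertion, apply this to $b^*$ and take adjoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transthm}]
Let $x\in A$ have rank one and square zero, with image $vD$. Choose $w\ne0$
orthogonal to both $v$ and $e$. Put $W=v^\perp$ and $W'=w^\perp$. Then
$w\in W\cap H$, the vectors $v,e$ lie in $W'$, and $x=P_vxP_W=P_{W'}xP_W$.

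(i) Suppose $x\in\cN$. By Lemma~\ref{const}(c), $d^2x$ lies in the bimodule
generated by the elements
$$
P_eb\,x\,b'P_w=(P_ebP_{W'})\,x\,(P_Wb'P_w),\qquad b,b'\in B .
$$
By Lemma~\ref{factor}, each of these is a sum of terms
$r\,P_eP_{z'}xP_zP_w\,r'$ with $z\in W$, $z'\in W'$ and $r,r'\prec B$. Two
applications of Lemma~\ref{moves}(ii) give $\pi^2xP_zP_w\in\cN$. This map
vanishes on $W'$, so two applications of Lemma~\ref{moves}(iii) give
$\pi^4P_eP_{z'}xP_zP_w\in\cN_e$. Thus $x\prec\fA$.

(ii) Suppose $x\in\fA$. We must show that $d^mx\in\cN$. By
Lemma~\ref{const}(c), $d^2x=P_v\,d\,x\,d\,P_W$ is a sum of elements
$$
P_v(P_{W'}bP_e)\,t\,(P_wb'P_W),\qquad b,b'\in B,\quad t\in P_e\fA P_w .
$$
By Lemma~\ref{factor}, $d^mx$ is then a sum of terms
\begin{equation}\label{terms}
(\pi P_v)(\pi P_{z'})\,t'\,(\pi P_z),\qquad t'=\pi^{-3}d^{m-2}\,r\,t\,r',
\end{equation}
where $z\in W$, $z'\in W'$, $r\in P_eAP_e$, $r'\in P_wAP_w$ and $r,r'\prec B$.
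If $m$ is a large enough absolute constant, then $t'\in d^3\fA$. Since
$t'=P_et'P_w=P_et'P_H$, Lemma~\ref{key} gives $t'\in\cN$. As $t'$ vanishes on
$W'$, Lemma~\ref{moves}(iii) shows that $(\pi P_v)(\pi P_{z'})t'\in\cN$. As
$z\perp v$, Lemma~\ref{moves}(ii) shows that the term \eqref{terms} lies in
$\cN$. All these terms have image in $vD$, so their sum lies in $\cN$.
\end{proof}

\section{The level of an intermediate subgroup and the question of
maximality}\label{level}

For $g\in\GL(V)$ and an orthogonal projection $P$, set
$$
\delta(g,P)=gPg^{-1}-(gPg^{-1})^* .
$$
This vanishes exactly when $g^*g$ commutes with $P$. The $P_v$ generate $A$ as
an $L$-algebra, so $g\in\GU$ if and only if $\delta(g,P_v)=0$ for all $v$. We
define the \emph{level} $\fL(\Gamma)$ to be the bimodule generated by all the
$\delta(g,P_v)$ with $g\in\Gamma$. Thus $\fL(\Gamma)=0$ if and only if
$\Gamma\subseteq\GU$.

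\begin{theorem}\label{levelthm}
There is a power $c$ of $d$ with the following property. Every intermediate
subgroup $\Gamma$ contains all the transvections in $1+c\,\fL(\Gamma)$, and all
the transvections in $\Gamma$ lie in $1+c^{-1}\fL(\Gamma)$.
\end{theorem}

For $g\in\GL(V)$ and a subspace $W$, put
$$
x(g,W)=gP_Wg^{-1}-P_{gW}.
$$
Write $x=x(g,W)$ and $P=P_{gW}$. Then $x$ is the difference of two idempotents
with image $gW$, so $x=Px(1-P)$. It follows that
\begin{gather}
\delta(g,P_W)=x-x^*,\qquad x=P\,\delta(g,P_W)\,(1-P),\label{xdelta}\\
g(1-\alpha P_W)g^{-1}=(1-\alpha x)(1-\alpha P)\qquad(\alpha\in L).\label{axis}
\end{gather}
If $D=L$ and $\chr L\ne2$, then $s_W\in G$ for every plane $W$. So \eqref{axis}
gives
\begin{equation}\label{planes}
1-2x(g,W)\in\Gamma\qquad\text{for }g\in\Gamma,\ \dim W=2 .
\end{equation}
To return from planes to lines we use that, for pairwise orthogonal nonzero
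vectors $v,v',v''$,
\begin{equation}\label{lines}
2P_v=P_{vD+v'D}+P_{vD+v''D}-P_{v'D+v''D}.
\end{equation}

\begin{lemma}\label{ranktwo}
Suppose that $D=L$ and $\chr L\ne2$, and that $n\ne4$ or $L=K$. Let $P$ be the
orthogonal projection on a plane, and let
$N=\{y\in PA(1-P)\mid1+y\in\Gamma\}$. Then $y\prec\fA$ for all $y\in N$.
\end{lemma}

\begin{proof}
Choose an orthogonal basis $f_1,\dots,f_n$ such that $f_1,f_2$ span the plane.
Put $Q_i=P_{f_i}$ and $s_i=1-2Q_i$. The set $N$ is an additive group, stable
under conjugation by the $s_is_j$.

If $n=3$, then $N\subseteq\cN$, and Th.~\ref{transthm}(i) applies. If $n\ge5$,
then for $y\in N$ and distinct $i,j,k\ge3$ we have
$$
4yQ_i=y(1-s_is_j)(1-s_is_k)\in N .
$$
This map has rank at most one, so $yQ_i\prec\fA$. Summing over $i$ gives
$y\prec\fA$.

Now let $n=4$ and $L=K$. Put $Y=f_2K+f_4K$.

\smallskip
\noindent\textbf{Claim}: If $g\in\Gamma$ preserves $Y$ and is the identity on
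$Y^\perp$, then $g-(g^*)^{-1}\prec\fA$.

\smallskip
To see this, let $Z=Y+f_1K$. For a plane $W\subseteq Z$, the map $x(g,W)$
vanishes on the hyperplane $gW+Z^\perp$. By \eqref{planes}, $2x(g,W)\in\cN$.
Hence $\delta(g,P_W)\prec\fA$, by Th.~\ref{transthm}(i) and \eqref{xdelta}. By
\eqref{lines}, $\delta(g,P_z)\prec\fA$ for all nonzero $z\in Z$. Put
$\Delta=g-(g^*)^{-1}$, so that $\Delta=\Delta P_Y=\Delta P_Z$. Both $g$ and
$g^*$ commute with $P_Y$ and fix $f_1$, so
$$
\Delta P_zQ_1=P_Y\,\delta(g,P_z)\,Q_1\prec\fA .
$$
Lemma~\ref{factor} now gives $\Delta bQ_1\prec\fA$ for all $b\in B$. So
$\Delta\prec\fA$ by Lemma~\ref{const}(c), and the Claim is proved.

\smallskip
For an element of $N$ with components $y_{ij}\in Q_iAQ_j$, conjugation by
$s_1s_3$ shows that $2(y_{13}+y_{24})$ and $2(y_{14}+y_{23})$ lie in $N$. After
renumbering the basis, it is therefore enough to prove that $y\prec\fA$ whenever
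$y\in Q_2AQ_4$, $y'\in Q_1AQ_3$ and $y+y'\in N$.

Let $0\ne z\in Y$ and $\rho=s_zs_2\in G$. Then $\rho$ commutes with $y'$, so
$$
g=(1+y)\rho(1-y)=(1+y+y')\,\rho\,(1+y+y')^{-1}\in\Gamma .
$$
The Claim applies to $g$ and to $g^{-1}$. Hence $F=g-g^{-1}$ satisfies
$F+F^*\prec\fA$. Since $\rho-\rho^{-1}=4(P_zQ_2-Q_2P_z)$, $Q_2y=y$ and $yQ_2=0$,
we have $Q_2FQ_2=4yP_zQ_2$. The involution is trivial on $Q_2AQ_2=KQ_2$, so
$$
8yP_zQ_2=Q_2(F+F^*)Q_2\prec\fA .
$$
As $y=yP_Y$, Lemma~\ref{factor} gives $ybQ_2\prec\fA$ for all $b\in B$. Thus
$y\prec\fA$ by Lemma~\ref{const}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{levelthm}]
We first show that $\delta(g,P_v)\prec\fA$ for all $g\in\Gamma$ and $v\ne0$.

If $D\ne L$, then $G=U$, and \eqref{axis} with $\alpha=\pi$ gives
$\pi x(g,vD)\in\cN$. If $D=L\ne K$, then $\zeta^{-1}(1-\eta P_w)\in\SU$ for all
$w$, and \eqref{axis} with $\alpha=\eta$ gives $\eta\,x(g,vD)\in\cN$. We use the
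latter only when $\chr L=2$ or $n=4$, so that $d/\eta\in R$. In these cases
$\delta(g,P_v)\prec\fA$ by Th.~\ref{transthm}(i) and \eqref{xdelta}.

In all other cases Lemma~\ref{ranktwo} applies. Together with \eqref{planes} and
\eqref{xdelta} it gives $\delta(g,P_W)\prec\fA$ for every plane $W$. Then
$\delta(g,P_v)\prec\fA$ by \eqref{lines}.

So a fixed power of $d$ multiplies $\fL(\Gamma)$ into $\fA$, and the first
assertion follows from Th.~\ref{transthm}(ii). For the second, let $g=1+y$ be a
transvection with $\im y=vD$. Then $x(g,vD)=-y$. If $g\in\Gamma$, then
\eqref{xdelta} gives $d^2y\in\fL(\Gamma)$.
\end{proof}

The last computation also shows that $\GU$ contains no transvection. We can now
decide maximality.

\begin{theorem}\label{maxthm}
The following are equivalent:
\begin{enumerate}
\item[(i)] Every intermediate subgroup lies in $\GU$ or contains $\SL(V)$.
\item[(ii)] $R=L$, i.e., every endomorphism of $V$ is a sum of isometries.
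\item[(iii)] $L$ has no elliptic valuation.
\end{enumerate}
If $D=L$, they are also equivalent to each of the following:
\begin{enumerate}
\item[(iv)] $\GU\cap\SL(V)$ is a maximal subgroup of $\SL(V)$.
\item[(v)] No nontrivial valuation of $K$ satisfies \eqref{ultra}.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (ii), (iii) and (v) is Prop.~\ref{val}, and (i)
$\Rightarrow$ (iv) is clear.

(ii) $\Rightarrow$ (i). Here $B=A$, so $\fL(\Gamma)$ is $0$ or $A$. In the first
case $\Gamma\subseteq\GU$. In the second, $\Gamma$ contains all transvections by
Th.~\ref{levelthm}.

(i) or (iv) $\Rightarrow$ (ii). The group $\{g\in\GL(V)\mid gBg^{-1}=B\}$
contains $\GU$. It also contains the transvections in $1+B$, and there are such
transvections by Lemma~\ref{order}. Either hypothesis therefore implies that
$\SL(V)$ normalizes $B$. Choose a nonzero $b\in L$ with $bE_{21}\in B$. For
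every $a\in L$,
$$
\pi^2abE_{11}=(\pi E_{11})(1+aE_{12})\,bE_{21}\,(1-aE_{12})(\pi E_{11})\in B .
$$
So $LE_{11}\subseteq B$, and Lemma~\ref{const}(c) gives $L\subseteq B$.
\end{proof}

When these conditions fail, each of the additional intermediate subgroups is
accounted for by a valuation.

\begin{proposition}\label{bounded}
Suppose $\Gamma\not\subseteq\GU$ and $\SL(V)\not\subseteq\Gamma$. Then there is
an elliptic valuation for which the $L$-linear maps $X\mapsto gXg^{-1}$ of $A$,
with $g\in\Gamma$, have uniformly bounded matrix entries.
\end{proposition}

\begin{proof}
Let $\fa=\fL(\Gamma)\cap L$. By \eqref{coord}, the coordinates of the elements
of $\fL(\Gamma)$ lie in $\beta^{-1}\fa$. By the hypotheses and
Th.~\ref{levelthm}, $\fa\ne0,L$. Choose a nonzero $b\in L$ with all
$bE_{ij}\in B$. For $a,a'\in\fa$, the group $\Gamma$ contains $1+cabE_{12}$ and
$1+ca'bE_{23}$, and hence their commutator $1+c^2b^2aa'E_{13}$. So
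$c^3b^2aa'E_{13}\in\fL(\Gamma)$. Thus $c'\fa^2\subseteq\fa$ for some nonzero
$c'\in L$.

Put $\fc=c'\fa$. Then $R+\fc$ is a ring with the ideal $\fc\ne0,L$, so
$R+\fc\ne L$. By Prop.~\ref{val}, this ring lies in the ring of an elliptic
valuation. For that valuation both $B$ and $\fL(\Gamma)$ are bounded. By
\eqref{xdelta}, so is the set of all $gP_vg^{-1}$ with $g\in\Gamma$. Finally,
$A$ is spanned over $L$ by finitely many products of the $P_v$.
\end{proof}

We will use the following result of Bass (\cite{bass}, Ch.~V): if $\cO$ is a
commutative semilocal ring, $I$ is an ideal and $n\ge3$, then the congruence
subgroup $\SL_n(\cO,I)$ is generated by the transvections that it contains.

\begin{corollary}\label{global}
Let $D=L$ be a global field. Let $S$ be the finite set of nonarchimedean places
$\nu$ of $K$ at which the $K$-quadratic form $q$ is anisotropic. Then
$\GU\cap\SL(V)$ is maximal in $\SL(V)$ if and only if $S$ is empty, which is the
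case when $L\ne K$ or $n\ge5$. If $S$ is not empty, let $\cO_S$ be the ring of
elements of $K$ integral at every $\nu\in S$. Then every intermediate subgroup
not in $\GU$ contains $\SL_n(\cO_S,I)$ for some nonzero ideal $I$.
\end{corollary}

\begin{proof}
A quadratic form of dimension at least $5$ over a nonarchimedean local field is
isotropic, so $S$ is empty unless $L=K$ and $n\le4$. If $\nu\notin S$, then over
$K_\nu$ there are $x,y$ with $q(x)=q(y)=0$ and $q(x+y)=1$. Approximating them,
we see that \eqref{ultra} fails. If $\nu\in S$, the orthogonal group over
$K_\nu$ is compact, so its eigenvalues are units and $\nu$ is elliptic. Thus $S$
is the set of elliptic valuations, and Th.~\ref{maxthm} gives the first
assertion.

Let $S\ne\varnothing$. Take a finitely generated subring $R_0\subseteq R$ with
fraction field $K$. Its normalization is a Dedekind domain, finite over $R_0$.
The ring generated by this domain and $R$ is finite over $R$, and it is an
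intersection of valuation rings. These have rank one, so by Prop.~\ref{val} they
belong to places in $S$. Hence $R$ contains a nonzero ideal of $\cO_S$. If
$\fL(\Gamma)\ne0$, it follows that $c\,\fL(\Gamma)\supseteq M_n(I)$ for some
nonzero ideal $I$ of $\cO_S$. Now apply Th.~\ref{levelthm} and the result of
Bass.
\end{proof}

For the sum of $n$ squares over $\mathbb Q$ we have
$\GU\cap\SL_n(\mathbb Q)=\SO_n(\mathbb Q)$. Here $S=\{2\}$ for $n=3,4$, and $S$
is empty for $n\ge5$.

\section{Intermediate subgroups for forms with an orthonormal
basis}\label{standard}

In this section $D=L$, the form $h$ has an orthonormal basis, $1/2\in R$, and
$n\ne4$ or $L=K$. By Example~\ref{orthon}, the last two conditions hold whenever
$n\ge5$. Moreover $B=M_n(R)$, and we can take $c=d=1$. The bimodules are the
$M_n(\fa)$, where $\fa$ is an $R$-submodule of $L$, and they are stable under
$*$.

Suppose $\fa^2\subseteq\fa$. Then $B_\fa=M_n(R+\fa)$ is a ring with involution,
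and $M_n(\fa)=\fa B_\fa$ is an ideal of it. Let $\GU(\fa)$ be the group of all
$g\in\GL_n(L)$ such that
$$
gB_\fa g^{-1}=B_\fa,\qquad
(gXg^{-1})^*\equiv gX^*g^{-1}\pmod{M_n(\fa)}\quad\text{for all }X\in B_\fa .
$$
So $\GU$ is enlarged by asking that the involution be preserved only modulo
$\fa$. (The stabilizer of an axis is enlarged in the same manner, modulo
infinitesimals, by Hazrat and Wadsworth in \cite{hw}, \S4.) Clearly $\GU(\fa)$
contains $U$ and $E(\fa)$. Taking $X=E_{11}$, we see that
\begin{equation}\label{detect}
1+aE_{12}\in\GU(\fa)\quad\text{if and only if}\quad a\in\fa .
\end{equation}

\begin{theorem}\label{exact}
For every intermediate subgroup $\Gamma$ there is a unique $R$-submodule $\fa$
of $L$ with $\fa^2\subseteq\fa$ and
$$
\SU\cdot E(\fa)\ \subseteq\ \Gamma\ \subseteq\ \GU(\fa).
$$
Every such submodule occurs, and $\GU(\fa)$ is the normalizer of
$\SU\cdot E(\fa)$ in $\GL_n(L)$.
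\end{theorem}

\begin{proof}
Write $\fL(\Gamma)=M_n(\fa)$. By Th.~\ref{levelthm}, the transvections in
$\Gamma$ are exactly those in $1+M_n(\fa)$. So $E(\fa)\subseteq\Gamma$, and the
relation $[1+aE_{12},1+bE_{23}]=1+abE_{13}$ gives $\fa^2\subseteq\fa$.

Let $g\in\Gamma$. By \eqref{xdelta}, $gP_vg^{-1}\equiv P_{gv}$ modulo $M_n(\fa)$
for all $v$. The $P_v$ generate $B_\fa$ as an algebra over $R+\fa$, because
$E_{ij}=2P_{e_i}P_{e_i+e_j}P_{e_j}$ for $i\ne j$. Hence
$gB_\fa g^{-1}\subseteq B_\fa$, and the same holds for $g^{-1}$. The maps
$X\mapsto(gXg^{-1})^*$ and $X\mapsto gX^*g^{-1}$ are conjugate-linear
antiautomorphisms of $B_\fa$. They agree modulo $M_n(\fa)$ on the $P_v$, and
hence everywhere. So $g\in\GU(\fa)$.

Uniqueness follows from \eqref{detect}. Since $U$ normalizes $E(\fa)$, the set
$\SU\cdot E(\fa)$ is a group, so every $\fa$ occurs.

Next let $g\in\GU(\fa)$. It normalizes $M_n(\fa)$, and hence $E(\fa)$. By
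\eqref{xdelta}, $x(g,vL)\in M_n(\fa)$ for all $v$. The group $U$ is generated by
the maps $1-\alpha P_v$ with $1-\alpha\in L^1$, as one sees by applying the
formula in the proof of Lemma~\ref{witt} to the basis vectors in turn. For these
maps $\alpha\in R$, so \eqref{axis} shows that $gUg^{-1}\subseteq U\cdot E(\fa)$.
Thus $\GU(\fa)$ normalizes $U\cdot E(\fa)$, and also its subgroup
$\SU\cdot E(\fa)$ of elements of determinant~$1$.

Finally, the normalizer of $\SU\cdot E(\fa)$ is an intermediate subgroup. Let
$\fa'\supseteq\fa$ be the submodule attached to it. For $a\in\fa'$,
$$
1+2aE_{12}=[1+aE_{12},\,s_{e_1}s_{e_3}]\in\SU\cdot E(\fa),
$$
so $a\in\fa$ by \eqref{detect}. Hence $\fa'=\fa$, and the normalizer lies in
$\GU(\fa)$.
\end{proof}

\begin{example}
Let $K$ be an ordered field in which every positive element is a square, and let
$q$ be the sum of $n\ge3$ squares. The entries of orthogonal matrices fill the
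interval $[-1,1]$. So $R$ is the valuation ring of elements bounded by an
integer, and $1/2\in R$. The submodules $\fa$ with $\fa^2\subseteq\fa$ are the
ideals of $R$ and the rings between $R$ and $K$. We show that the groups between
$\SO_n(K)$ and $\SL_n(K)$ are exactly the groups
$$
\Gamma_\fa=\{g\in\SL_n(R+\fa)\mid g^tg\equiv1\ (\mathrm{mod}\ \fa)\}.
$$

Clearly $\SO_n(K)E(\fa)\subseteq\Gamma_\fa\subseteq\GU(\fa)$. By
Th.~\ref{exact} it suffices to show that any $g\in\GU(\fa)$ of determinant $1$
lies in $\SO_n(K)E(\fa)$. The normalizer of the matrix ring over the valuation
ring $R+\fa$ is $K^\times\GL_n(R+\fa)$, so $g\in\SL_n(R+\fa)$. If
$\fa\supseteq R$, this group is $E(\fa)$. Otherwise $\fa$ is a proper ideal of
$R$, and $g^tg$ is congruent modulo $\fa$ to the scalar $\mu=(g^tg)_{11}>0$.
Then $\mu^n\equiv1$, and $\mu\equiv1$ because $1+\mu+\dots+\mu^{n-1}$ is a unit
of $R$. The Gram--Schmidt process now gives $g=ub$ with $u\in\SO_n(K)$ and
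$b\in\SL_n(R,\fa)=E(\fa)$.

So these groups form a chain. If $K$ is archimedean, the chain has only two
members, as in the theorem of Brauer and Noll. If $K$ is not archimedean and has
no largest proper convex subring, then no maximal subgroup of $\SL_n(K)$
contains $\SO_n(K)$.
\end{example}

Part (i) of Th.~\ref{main} follows from Lemma~\ref{order} and
Th.~\ref{levelthm}, since a nonzero bimodule contains a nonzero element of $R$.
Parts (ii) and (iii) are contained in Th.~\ref{maxthm} and Th.~\ref{exact}.

\end{document}
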